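\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WN}{W_{\mathrm N}}
\newcommand{\WE}{W_{\mathrm E}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Burke's theorem and the speed of a second class particle]
{Burke's theorem and the speed of a\\ second class particle in the rarefaction fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cator and Pimentel found the limit law of the speed of a second class particle in a rarefaction fan, for an arbitrary deterministic initial configuration, both in the totally asymmetric exclusion process and in the Hammersley process. They also found the limit law of the direction of the competition interface. We give a short proof of these three theorems that needs no Busemann functions, no infinite geodesics and no fluctuation estimates. The method is to close the last-passage model with a stationary boundary on its north and east sides. Burke's theorem then produces the random walks of the limit formula exactly, at finite time, and the weak law of large numbers tells us through which side an optimal path leaves.
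\end{abstract}

\maketitle

\section{Introduction}

On large scales the density of the totally asymmetric simple exclusion process (TASEP) solves the Burgers equation \cite{Ro}, and a second class particle travels along a characteristic. If the initial density is larger to the left of the origin than to the right, a whole fan of characteristics leaves the origin and the speed of the particle is random. Ferrari and Kipnis \cite{FeKi} showed that it is uniform in the fan for Bernoulli initial data. Almost sure convergence was proved by Mountford and Guiol \cite{MoGu}, and, through competition interfaces in last-passage percolation (LPP), by Ferrari and Pimentel \cite{FePi} and Ferrari, Martin and Pimentel \cite{FeMaPi}. For the Hammersley process \cite{AlDi} with Poisson initial data, the law of the speed was found in \cite{CaDo,CoPi}.

Cator and Pimentel \cite{CaPi} then treated every deterministic configuration with a rarefaction fan, in both models. Their formula compares the suprema of two independent random walks, and their proof has three parts. Differences of passage times converge to a Busemann function, by coalescence of semi-infinite geodesics. The law of this function is identified with an equilibrium measure. Finally, the starting point of the optimal path is shown to stay in a bounded part of the initial profile; on the lattice this rests on the geodesic estimates of \cite{FeMaPi}.

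The first two parts can now be obtained by comparison with stationary LPP, a technique that goes back to Cator and Groeneboom \cite{CaGr1,CaGr2} and Bal\'azs, Cator and Sepp\"al\"ainen \cite{BaCaSe}. This was done by Georgiou, Rassoul-Agha and Sepp\"al\"ainen \cite{GeRaSe}; see also the notes \cite{Se}. Emrah, Janjigian and Sepp\"al\"ainen \cite{EmJaSe} used such comparisons to obtain the limit law of the competition interface, with a rate, when the initial profile is a single corner. Rahman and Vir\'ag \cite{RaVi} studied competition interfaces for general initial data in the directed landscape. There is also an algebraic route, through the color-position symmetry of Borodin and Bufetov \cite{BoBu}. Recently Bufetov and Dordzhiev \cite{BuDo} combined Hecke algebras with a new duality to express the law of a second class particle in the partially asymmetric process through the process with step initial data. They deduce the limit law in the fan when the initial configuration has asymptotic densities.

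In this paper we prove the three theorems of \cite{CaPi}, under their original hypotheses, without any of the three parts above. The stationary boundary is borrowed from \cite{CaGr2,BaCaSe,GeRaSe,Se,EmJaSe}, which are the works closest to ours in method, and a stationary comparison also enters the third part of \cite{CaPi} in the Hammersley case. Our contribution is to use the boundary to decide the competition itself, for the whole initial profile at once. We never have to prove that passage time differences converge, or to locate the optimal starting point in the original model.

Here is the idea in the lattice model. A distant site $\w$ lies on one side of the competition interface or the other according to which half of the initial profile sends the heavier path to $\w$. Put exponential weights of rate $\lambda$ on the row above $\w$, and of rate $1-\lambda$ on the column to its right, and let the two halves compete for the corner $\w+(1,1)$ instead. By Burke's theorem the passage times to the corner, read along the profile, form a random walk, so this new competition is decided by two suprema. Its winner also wins, in the original competition, the site where its path leaves the box $\{\z\le\w\}$. If $\lambda$ is a little larger than the parameter $\rho$ attached to the direction of $\w$, the path leaves through the east side, and a win there for the left half implies a win at $\w$. If $\lambda$ is a little smaller, the path leaves through the north side, and the same is true for the right half. The two resulting bounds meet as $\lambda\to\rho$. Each of them needs only one winning starting point, which may be sought in a fixed finite set, while Burke's theorem controls all its competitors together.

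\medskip
\paragraph{\bf Overview} Section \ref{results} describes the models and states Theorems \ref{thm:tasep}, \ref{thm:interface} and \ref{thm:ham}. Section \ref{proofs} proves them in the reverse order. Section \ref{final} lists what has been used.

\section{Main Results}\label{results}

The three theorems below are Theorems 1--3 of \cite{CaPi}. Initial configurations are deterministic; the formulas for a random configuration, independent of the dynamics, follow by conditioning on it.

\subsection{Second class particles in the exclusion process}
In the TASEP each particle of a configuration $\eta\in\{0,1\}^\ZZ$ jumps at rate one to the site on its right, provided that site is empty. Put a second class particle at the origin, in place of $\eta(0)$, and let $X(t)$ be its position at time $t$. It changes places at rate one with a hole on its right, and at rate one with an ordinary particle on its left. The rarefaction assumption is
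\begin{equation}\label{rare}
p:=\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\eta(k)\;<\;\liminf_{n\to\infty}\frac1n\sum_{k=1}^{n}\eta(-k)=:p'\,.
\end{equation}
Let $\bar\eta$ be obtained by replacing the second class particle with a hole followed by a particle:
\[
\bar\eta(k)=\eta(k)\ \ (k<0),\qquad \bar\eta(0)=0,\qquad\bar\eta(1)=1,\qquad \bar\eta(k)=\eta(k-1)\ \ (k>1).
\]
Take i.i.d.\ exponential variables $(\xi_k)_{k\in\ZZ}$ of rate one. For $\lambda\in(0,1)$ define a two-sided walk by $S_0^\lambda=0$ and
\[
S_k^\lambda-S_{k-1}^\lambda=
\begin{cases}
-\xi_k/\lambda&\text{if }\bar\eta(k)=0,\\
\xi_k/(1-\lambda)&\text{if }\bar\eta(k)=1,
\end{cases}
\]
and put
\[
M_-^\lambda=\sup_{k<0}S_k^\lambda\,,\qquad M_+^\lambda=\sup_{k>0}S_k^\lambda\,,\qquad F(\lambda)=\P\big(M_-^\lambda\ge M_+^\lambda\big)\,.
\]
The walks $S_{n,+}$ and $S_{n,-}$ of \cite{CaPi} are our $S_n$ and $S_{-n-1}$.

\begin{theo}\label{thm:tasep}
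Under \eqref{rare}, $X(t)/t$ converges in distribution, as $t\to\infty$, to a random variable $U$ with support $[1-2p',1-2p]$, and
\[
\P(U\ge u)=F\Big(\frac{1+u}2\Big)\qquad\text{for }u\in(1-2p',1-2p)\,.
\]
\end{theo}

\subsection{Competition interfaces in the lattice last-passage percolation model}
Let $(\omega_\z)_{\z\in\ZZ^2}$ be i.i.d.\ exponential weights of rate one. Let $L^\ell(\y,\z)$ be the largest total weight of an up-right path from $\y$ to $\z$, endpoints included, and $-\infty$ if there is no such path. The initial profile is the down-right path $\sigma$ with $\sigma(0)=\0$ whose step $\sigma(k)-\sigma(k-1)$ is $\e_1=(1,0)$ if $\bar\eta(k)=0$, and $-\e_2=(0,-1)$ if $\bar\eta(k)=1$. The sites on or below $\sigma$ are occupied at time zero, and the others are vacant. The lower boundary of the vacant region consists of the sites
\[
\ba_k=\sigma(k)+(1,1),\qquad\text{so that}\quad \ba_{-1}=(0,1),\quad\ba_0=(1,1),\quad\ba_1=(1,0)\,.
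\]
For a vacant site $\z$ define
\[
G^-(\z)=\max_{k<0}L^\ell(\ba_k,\z),\qquad G^+(\z)=\max_{k>0}L^\ell(\ba_k,\z),\qquad G=\max\{G^-,G^+\}\,.
\]
By \eqref{rare} only finitely many $\ba_k$ satisfy $\ba_k\le\z$. The site $\z$ is \emph{blue} if $G^-(\z)>G^+(\z)$ and \emph{red} if $G^+(\z)>G^-(\z)$; ties have probability zero. The \emph{competition interface} starts at $\phi_0=\0$, and $\phi_{N+1}$ is whichever of $\phi_N+\e_1$ and $\phi_N+\e_2$ has the smaller value of $G$.

The sites $(0,n)$, $n\ge1$, are blue and the sites $(m,0)$, $m\geq 1$, are red. A site of the positive quadrant inherits the color of whichever of its west and south neighbors has the larger value of $G$. Induction on $m+n$ therefore shows that the interface separates the colors: for $m,n\ge1$,
\begin{equation}\label{color}
(m,n)\text{ is blue}\iff \phi_{m+n-1}\cdot\e_1\ge m\,.
\end{equation}
In particular, in the positive quadrant, a site directly above a blue site is blue, and a site directly to the right of a red site is red.

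\begin{theo}\label{thm:interface}
Assume \eqref{rare}, and define $\alpha_\eta<\alpha_\eta'$ in $[0,\pi/2]$ by $\sqrt{\tan\alpha_\eta}=p/(1-p)$ and $\sqrt{\tan\alpha'_\eta}=p'/(1-p')$. Then $\phi_N/|\phi_N|$ converges in distribution to $(\cos\Theta,\sin\Theta)$, where $\Theta$ has support $[\alpha_\eta,\alpha'_\eta]$, and
\[
\P(\Theta\le\alpha)=F\Big(\frac1{1+\sqrt{\tan\alpha}}\Big)\qquad\text{for }\alpha\in(\alpha_\eta,\alpha'_\eta)\,.
\]
\end{theo}

\begin{rem}
This is the interface of \cite[Section 2]{FeMaPi}, to which \cite{CaPi} refers, and it is the one that corresponds to the TASEP. In \cite{CaPi} the paths are written as starting on $\sigma$ with the first weight omitted. That notation has to be read as above: if weights on $\sigma$ could be collected, the two halves would tie whenever both optimal paths passed through the origin.
\end{rem}

\subsection{Second class particles in the Hammersley particle system}
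Take a Poisson process of intensity one in the plane. For $\y\le\z$, let $L(\y,\z)$ be the largest number of its points on an increasing path from $\y$ to $\z$, not counting points that share a coordinate with $\y$. An initial configuration is a counting measure $\nu$ on $\R$. We write $\nu(z)=\nu((0,z])$ for $z\ge0$ and $\nu(z)=-\nu((z,0])$ for $z<0$, and we assume
\begin{equation}\label{rareH}
a:=\limsup_{z\to\infty}\frac{\nu(z)}z\;<\;\liminf_{z\to-\infty}\frac{\nu(z)}z=:b\,.
\end{equation}
We allow $b=\infty$, and we suppose that $\nu(z)$ is finite for some $z<0$ (see Remark \ref{degenerate}). Put
\[
L^-(x,t)=\sup_{z<0,\ z\le x}\{\nu(z)+L((z,0),(x,t))\},\qquad
L^+(x,t)=\sup_{0\le z\le x}\{\nu(z)+L((z,0),(x,t))\}\,.
\]
The particles of the Hammersley process at time $t$ are the jumps of $\max\{L^-,L^+\}(\cdot,t)$. Adding a particle at the origin changes this function, up to a constant, into $\max\{L^-,L^++1\}$. The difference is the indicator of $\{L^+\ge L^-\}$, and the second class particle $Y(t)$ sits at the jump of this indicator.

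If $0\le y\le x$ and $s\le t$, an optimal path for $L^+(y,t)$ must meet an optimal path for $L^-(x,s)$. Exchanging their tails gives $(L^+-L^-)(y,t)\le(L^+-L^-)(x,s)$. So the jump is unique, and we have the familiar facts
\begin{equation}\label{Y}
Y(t)\le x\iff L^+(x,t)\ge L^-(x,t)\quad(x\ge0),\qquad\text{and $Y$ is nondecreasing.}
\end{equation}

Let $\bar\nu_\lambda$ be a Poisson process of intensity $\lambda>0$ on $\R$, written as a function in the same way as $\nu$. Put $T^\lambda=\nu-\bar\nu_\lambda$ and
\[
K_-^\lambda=\sup_{z<0}T^\lambda(z)\,,\qquad K_+^\lambda=\sup_{z\ge0}T^\lambda(z)\,,\qquad H(\lambda)=\P\big(K_+^\lambda\ge K_-^\lambda\big)\,.
\]

\begin{theo}\label{thm:ham}
Under \eqref{rareH}, $Y(t)/t$ converges in distribution, as $t\to\infty$, to a finite random variable $V$ with support $[b^{-2},a^{-2}]$ (a half-line if $a=0$), and
\[
\P(V\le v)=H\big(1/\sqrt v\big)\qquad\text{for }v\in(b^{-2},a^{-2})\,.
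\]
\end{theo}

\begin{rem}\label{degenerate}
The case $\nu(z)=-\infty$ for all $z<0$ is also admitted in \cite{CaPi}. There $Y\equiv0$ and $H\equiv1$, so the convergence and the formula are trivial, and the support reduces to $\{0\}$.
\end{rem}

\section{Proof of the Theorems}\label{proofs}

We treat the Hammersley process first, because it needs no change of time scale. ``With high probability'' means with probability tending to one as $t\to\infty$.

\subsection{Stationary boundaries in the Hammersley model}
We quote the following form of Burke's theorem from \cite[Theorem 3.1]{CaGr1}; the formulation with paths is in \cite[Section 1]{CaGr2}.

\smallskip
\emph{Take independent Poisson processes of intensity $1$ in the positive quadrant, $\lambda$ on its horizontal axis and $1/\lambda$ on its vertical axis. Let $L_\lambda(y,t)$ be the largest number of points on an up-right path from $\0$ to $(y,t)$, which may begin along either axis. Then for each $t$ the process $y\mapsto L_\lambda(y,t)-L_\lambda(0,t)$ is Poisson of intensity $\lambda$.}
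\smallskip

We use this picture turned through a half turn. Fix $v>0$, and put $\rho=1/\sqrt v$ and $x=vt$. On the north side of the box $(-\infty,x]\times[0,t]$ place a Poisson process $\pi$ of intensity $\lambda$, and on its east side a Poisson process $\pi'$ of intensity $1/\lambda$, independent of each other and of the bulk. For $z\le x$ let
\begin{align*}
\WN^\lambda(z)&=\max_{z\le y\le x}\big\{L((z,0),(y,t))+\pi((y,x])\big\}\,,\\
\WE^\lambda(z)&=\max_{0\le s\le t}\big\{L((z,0),(x,s))+\pi'((s,t])\big\}\,,
\end{align*}
and $W^\lambda=\max\{\WN^\lambda,\WE^\lambda\}$. Thus $W^\lambda(z)$ is the passage time from $(z,0)$ to the corner $(x,t)$. By Burke's theorem,
\begin{equation}\label{burkeH}
\big(\nu(z)+W^\lambda(z)-W^\lambda(0)\big)_{z\le x}\stackrel{\D}{=}\big(T^\lambda(z)\big)_{z\le x}\,.
\end{equation}
Moreover $W^\lambda(z)-W^\lambda(x)$ and $W^\lambda(x)$ are Poisson variables with means $\lambda(x-z)$ and $t/\lambda$. Hence, for fixed $z$,
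\[
W^\lambda(z)/t\to h(\lambda):=v\lambda+1/\lambda\quad\text{in probability.}
\]
The function $h$ has its unique minimum at $\rho$. This is enough for a qualitative form of the exit estimates of \cite{CaGr2}.

\begin{lemm}\label{exitH}
Fix $z$. With high probability, $W^\lambda(z)=\WE^\lambda(z)$ if $\lambda<\rho$, and $W^\lambda(z)=\WN^\lambda(z)$ if $\lambda>\rho$.
\end{lemm}

\begin{proof}
Choose $c$ with $h(\rho)<c<h(\lambda)$. If $\lambda<\rho$, then $\WN^\lambda(z)$ is stochastically smaller than $\WN^\rho(z)$, which is at most $W^\rho(z)$. So with high probability $\WN^\lambda(z)<ct<W^\lambda(z)$. If $\lambda>\rho$, the same argument applies to $\WE^\lambda(z)$.
\end{proof}

The next lemma concerns only the limit formula.

\begin{lemm}\label{walkH}
For every $\lambda>0$, almost surely at least one of $K_\pm^\lambda$ is finite. The function $H$ equals $1$ on $(0,a)$, equals $0$ on $(b,\infty)$, and is continuous and strictly decreasing on $(a,b)$. Also $H(0+)=1$.
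\end{lemm}

\begin{proof}
By the law of large numbers, $\limsup T^\lambda(z)/|z|$ equals $a-\lambda$ as $z\to\infty$, and $\lambda-b$ as $z\to-\infty$. This gives the first claim and the values of $H$ outside $[a,b]$.

Couple the processes by letting $\bar\nu_\lambda$ consist of the abscissae of a unit Poisson process in $\R\times(0,\lambda]$. Then $T^\lambda(z)$ is nonincreasing in $\lambda$ for $z\ge0$, and nondecreasing in $\lambda$ for $z<0$. So, uniformly for $\lambda$ near a given $\lambda_0\in(a,b)$, we have $T^\lambda(z)\to-\infty$ as $|z|\to\infty$, while $K_+^\lambda\ge0$ and $K_-^\lambda\ge\nu(0-)$. The suprema may therefore be taken over one bounded random interval. On this interval $\bar\nu_\lambda=\bar\nu_{\lambda_0}$ for all $\lambda$ close enough to $\lambda_0$, almost surely. Hence $H$ is continuous at $\lambda_0$. The same argument on the negative half-line, with $\lambda_0=0$, gives $K_-^\lambda=\nu(0-)\le0\le K_+^\lambda$ for small $\lambda$. Thus $H(0+)=1$.

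Finally, let $a<\lambda<\mu<b$. Choose $r$ such that $T^\lambda\le0$ on $(-\infty,-r]$ with positive probability. Conditioning $\bar\nu_\lambda$ to have no points in $(-r,0]$ only lowers $T^\lambda$ on the negative half-line, so $K_-^\lambda\le0\le K_+^\lambda$ with positive probability. Given $\bar\nu_\lambda$, the independent process $\bar\nu_\mu-\bar\nu_\lambda$ has, with positive probability, enough points just left of the origin to make $K_-^\mu>K_+^\lambda\ge K_+^\mu$. As the coupling is monotone, $H(\lambda)>H(\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ham}}
The following bounds hold inside and outside the fan alike.

\begin{prop}\label{mainH}
If $0<\lambda<\rho<\mu$, where $\rho=1/\sqrt v$, then
\[
H(\mu)\le\liminf_{t\to\infty}\P(Y(t)\le vt)\le\limsup_{t\to\infty}\P(Y(t)\le vt)\le H(\lambda)\,.
\]
\end{prop}

\begin{proof}
Use the boundary with parameter $\lambda$, and fix a finite set $Q\subset(-\infty,0)$. Suppose that some $z\in Q$ satisfies
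\begin{equation}\label{winH}
\nu(z)+W^\lambda(z)>\nu(z')+W^\lambda(z')\qquad\text{for all }z'\in[0,x]\,,
\end{equation}
and that $W^\lambda(z)=\WE^\lambda(z)$. Then for some $s\le t$,
\[
W^\lambda(z)=L((z,0),(x,s))+\pi'((s,t])\,,\qquad W^\lambda(z')\ge L((z',0),(x,s))+\pi'((s,t])\,.
\]
Insert these in \eqref{winH} and cancel $\pi'((s,t])$. Since all terms are integers, we get $L^-(x,s)>L^+(x,s)$. By \eqref{Y}, $Y(t)\ge Y(s)>x$.

By Lemma \ref{exitH}, with high probability $W^\lambda=\WE^\lambda$ at all points of $Q$. By \eqref{burkeH}, the probability that \eqref{winH} holds for some $z\in Q$ is at least $\P(\max_QT^\lambda>K_+^\lambda)$. Therefore
\[
\liminf_{t\to\infty}\P(Y(t)>vt)\ge\P\big(\max_QT^\lambda>K_+^\lambda\big)\,.
\]
Let $Q$ increase to the negative rationals. As $T^\lambda$ is right-continuous, the right-hand side tends to $\P(K_-^\lambda>K_+^\lambda)=1-H(\lambda)$.

For the other bound use the parameter $\mu$ and a finite set $Q\subset[0,\infty)$. Suppose that some $z\in Q$ has $\nu(z)+W^\mu(z)\ge\nu(z')+W^\mu(z')$ for all $z'<0$, and that $W^\mu(z)=\WN^\mu(z)$, with the maximum attained at $y\in[z,x]$. Cancelling $\pi((y,x])$ gives $L^+(y,t)\ge L^-(y,t)$, so $Y(t)\le y\le x$. As before,
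\[
\liminf_{t\to\infty}\P(Y(t)\le vt)\ge\P\big(\max_QT^\mu\ge K_-^\mu\big)\,.
\]
Let $Q$ increase to the nonnegative rationals. The right-hand side tends to $H(\mu)$, because $T^\mu$ is integer-valued and right-continuous, and $K_-^\mu$ is finite on the event $\{K_+^\mu\ge K_-^\mu\}$ by Lemma \ref{walkH}.
\end{proof}

Let $\lambda\uparrow\rho$ and $\mu\downarrow\rho$. By Lemma \ref{walkH}, $\P(Y(t)/t\le v)\to H(1/\sqrt v)$ for every $v>0$ other than $b^{-2}$ and $a^{-2}$. The limit is $0$ below $b^{-2}$ and $1$ above $a^{-2}$. It is continuous and strictly increasing in between, and it tends to $1$ as $v\to\infty$. This proves Theorem \ref{thm:ham}.\qed

\subsection{Stationary boundaries in the lattice model}\label{sec:lattice}
Fix $\rho\in(0,1)$, and let $\w=(m,n)$ be a site, depending on $t$, such that
\begin{equation}\label{direction}
\w/t\to\big(\rho^2,(1-\rho)^2\big)\,.
\end{equation}
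Keep the weights $\omega_\z$ in the box $\{\z\le\w\}$. For $\lambda\in(0,1)$ put new independent exponential weights of rate $\lambda$ on the north row $\{(i,n+1):i\le m\}$, and of rate $1-\lambda$ on the east column $\{(m+1,j):j\le n\}$. Give weight zero to the corner $\w+(1,1)$, and let $W^\lambda(\z)$ be the last-passage time from $\z$ to this corner. For $\z\le\w$ we have $W^\lambda(\z)=\max\{\WN^\lambda(\z),\WE^\lambda(\z)\}$, where the two terms count the paths that use the north row and the east column, respectively.

The lattice form of Burke's theorem is due to \cite{BaCaSe}. We include its short proof.

\begin{lemm}\label{burke}
Along a down-right path in $\{\z\le\w+(1,1)\}$ the increments of $W^\lambda$ are independent. The increment $W^\lambda(\z)-W^\lambda(\z+\e_1)$ is exponential of rate $\lambda$, and $W^\lambda(\z)-W^\lambda(\z+\e_2)$ is exponential of rate $1-\lambda$.
\end{lemm}

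\begin{proof}
This is true for the path along the north row and the east column. Any finite down-right path is part of one obtained from it by finitely many corner flips, each of which replaces a site $\z+(1,1)$ by $\z$. If $A$ and $B$ are the horizontal and vertical increments at the old corner, the recursion $W^\lambda(\z)=\omega_\z+\max\{W^\lambda(\z+\e_1),W^\lambda(\z+\e_2)\}$ shows that the new ones are
\[
\omega_\z+(A-B)^+\qquad\text{and}\qquad\omega_\z+(B-A)^+\,.
\]
With $\min\{A,B\}$ in place of $\omega_\z$ these would be $A$ and $B$. But $\min\{A,B\}$ is exponential of rate one and independent of $A-B$, just like the fresh weight $\omega_\z$. So a flip preserves the claim.
\end{proof}

Reading the increments along the path $(\ba_k)$, we get
\begin{equation}\label{burkeL}
\big(W^\lambda(\ba_k)-W^\lambda(\ba_0)\big)_{k:\,\ba_k\le\w}\stackrel{\D}{=}\big(S_k^\lambda\big)_{k:\,\ba_k\le\w}\,.
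\end{equation}
Adding them along the row of a fixed site $\z$, and then up the east column, we get
\begin{equation}\label{llnL}
\frac{W^\lambda(\z)}t\to g(\lambda):=\frac{\rho^2}\lambda+\frac{(1-\rho)^2}{1-\lambda}=1+\frac{(\lambda-\rho)^2}{\lambda(1-\lambda)}\quad\text{in probability.}
\end{equation}
Again the unique minimum is at $\rho$, and we obtain a qualitative form of the exit estimates of \cite{BaCaSe,EmJaSe}.

\begin{lemm}\label{exitL}
Fix $\z$. With high probability, $W^\lambda(\z)=\WE^\lambda(\z)$ if $\lambda>\rho$, and $W^\lambda(\z)=\WN^\lambda(\z)$ if $\lambda<\rho$.
\end{lemm}

\begin{proof}
Choose $c$ with $g(\rho)<c<g(\lambda)$. If $\lambda>\rho$, then $\WN^\lambda(\z)$ is stochastically smaller than $\WN^\rho(\z)\le W^\rho(\z)$. So with high probability $\WN^\lambda(\z)<ct<W^\lambda(\z)$. The other case is symmetric.
\end{proof}

\begin{lemm}\label{walkL}
For every $\lambda\in(0,1)$ we have $\P(M_-^\lambda=M_+^\lambda)=0$. The function $F$ equals $1$ on $(0,1-p')$ and $0$ on $(1-p,1)$. On $\Lambda:=(1-p',1-p)$ both suprema are almost surely finite, and $F$ is continuous and strictly decreasing.
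\end{lemm}

\begin{proof}
By the law of large numbers,
\[
\limsup_{k\to\infty}\frac{S_k^\lambda}k=\frac{\lambda-(1-p)}{\lambda(1-\lambda)}\,,\qquad
\limsup_{k\to\infty}\frac{S_{-k}^\lambda}k=\frac{(1-p')-\lambda}{\lambda(1-\lambda)}\,.
\]
So at least one supremum is always finite, both are finite on $\Lambda$, and $F$ has the stated values outside the closure of $\Lambda$. When both are finite,
\[
D^\lambda:=M_-^\lambda-M_+^\lambda=\frac{\xi_0}\lambda-\frac{\xi_1}{1-\lambda}+R^\lambda\,,
\]
where $R^\lambda$ does not involve $\xi_0$ or $\xi_1$. Hence ties have probability zero.

The functions $\lambda(1-\lambda)M_\pm^\lambda$ are suprema of affine functions of $\lambda$, so they are convex. Almost surely they are finite at the rationals of $\Lambda$, and therefore continuous on $\Lambda$. As there are no ties, $F$ is continuous on $\Lambda$.

Every increment of $S^\lambda$ increases with $\lambda$, so $D^\lambda$ is nonincreasing. Let $\lambda<\kappa<\mu$ lie in $\Lambda$, and condition on all $\xi_k$ other than $\xi_0$ and $\xi_1$. Then $D^\lambda>0>D^\mu$ whenever $(\xi_0,\xi_1)$ is near a large enough multiple of $(\kappa,1-\kappa)$. Hence $F(\lambda)>F(\mu)$.
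\end{proof}

\subsection{Proof of Theorem \ref{thm:interface}}

\begin{prop}\label{mainL}
If \eqref{direction} holds and $\rho\notin\{1-p',1-p\}$, then $\P(\w\text{ is blue})\to F(\rho)$.
\end{prop}

\begin{proof}
Use the boundary with a parameter $\mu>\rho$, and fix $r\ge1$. Suppose that some $k\in[-r,-1]$ satisfies
\begin{equation}\label{winL}
W^\mu(\ba_k)>W^\mu(\ba_l)\qquad\text{for all $l>0$ with }\ba_l\le\w\,,
\end{equation}
and that $W^\mu(\ba_k)=\WE^\mu(\ba_k)$. Let $\z=(m,j)$ be the last site in the box of the optimal path from $\ba_k$, so that $1\le j\le n$. Then
\[
L^\ell(\ba_k,\z)+W^\mu(\z+\e_1)=W^\mu(\ba_k)>W^\mu(\ba_l)\ge L^\ell(\ba_l,\z)+W^\mu(\z+\e_1)
\]
for all such $l$. So $\z$ is blue, and by \eqref{color} so is $\w$. Lemma \ref{exitL}, applied to $\ba_{-r},\dots,\ba_{-1}$, and \eqref{burkeL} now give
\[
\liminf_{t\to\infty}\P(\w\text{ is blue})\ge\P\Big(\max_{-r\le k<0}S_k^\mu>M_+^\mu\Big)\,.
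\]
As $r\to\infty$ the right-hand side tends to $\P(M_-^\mu>M_+^\mu)=F(\mu)$.

Now take a parameter $\lambda<\rho$ and exchange the roles of the two halves. A winning path from one of $\ba_1,\dots,\ba_r$ that uses the north row leaves the box at a red site $(i,n)$ with $1\le i\le m$, and then $\w$ is red. Hence $\liminf\P(\w\text{ is red})\ge\P(M_+^\lambda>M_-^\lambda)=1-F(\lambda)$. Let $\lambda\uparrow\rho$ and $\mu\downarrow\rho$, and use Lemma \ref{walkL}.
\end{proof}

Given $\alpha\in(0,\pi/2)$, put $m=\lceil N/(1+\tan\alpha)\rceil$ and $\w=(m,N+1-m)$. By \eqref{color}, the angle of $\phi_N$ is at most $\alpha$ exactly when $\w$ is blue. Condition \eqref{direction} holds with $\rho=1/(1+\sqrt{\tan\alpha})$ and $t=N/(\rho^2+(1-\rho)^2)$. So the distribution function of the angle converges to $F(1/(1+\sqrt{\tan\alpha}))$ at every $\alpha$ other than $\alpha_\eta$ and $\alpha'_\eta$. Together with Lemma \ref{walkL}, this proves Theorem \ref{thm:interface}.\qed

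\subsection{Proof of Theorem \ref{thm:tasep}}
We recall the coupling of Ferrari and Pimentel \cite[Proposition 3]{FePi}, \cite[Proposition 2.2]{FeMaPi}. Label the holes of $\bar\eta$ from left to right and its particles from right to left, giving label $0$ to the hole at $0$ and to the particle at $1$. Letting hole $i$ and particle $j$ change places at time $G(i,j)$ realizes the TASEP. The hole-particle pair that starts with labels $(0,0)$ moves like the second class particle. It steps right, and its labels $(i,j)$ become $(i+1,j)$, when its particle jumps. It steps left, and they become $(i,j+1)$, when another particle jumps into its hole. Thus, with $G(\0)=0$,
\begin{equation}\label{coupling}
X(s)=I-J\,,\qquad\text{where }(I,J)=\phi_N\text{ for }G(\phi_N)\le s<G(\phi_{N+1})\,.
\end{equation}
We also quote Rost's theorem \cite{Ro}: for $x,y>0$,
\begin{equation}\label{rost}
t^{-1}L^\ell\big((1,1),(\lceil xt\rceil,\lceil yt\rceil)\big)\to(\sqrt x+\sqrt y)^2\quad\text{in probability.}
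\end{equation}

Fix $\rho\in(0,1)\setminus\{1-p',1-p\}$, and let $\w=(m,n)=(\lceil\rho^2t\rceil,\lceil(1-\rho)^2t\rceil)$. First we observe that
\begin{equation}\label{side}
X(G(w))\ge m-n\ \text{ if $\w$ is blue},\qquad X(G(\w))\le m-n\ \text{ if $\w$ is red}.
\end{equation}
Indeed, let $(I,J)$ be as in \eqref{coupling} at time $s=G(\w)$. If $\w$ is blue, then by \eqref{color} the interface visits a site $(m,j)$ with $j<n$. Since $G(m,j)\le G(\w)$, we have $I\ge m$. Then $J\le n$, as otherwise $G(I,J)>G(\w)$. The red case is symmetric.

Next we show that $G(\w)$ is close to $t$. From below, $G(\w)\ge L^\ell(\ba_0,\w)$, and $L^\ell(\ba_0,\w)/t\to1$ by \eqref{rost}. From above, $G(\w)\le\max_{k:\,\ba_k\le\w}W^\lambda(\ba_k)$ for any $\lambda\in\Lambda$. By \eqref{burkeL}, this maximum exceeds $W^\lambda(\ba_0)$ by an amount stochastically smaller than the finite variable $\sup_kS_k^\lambda$. So \eqref{llnL} shows that $|G(\w)-t|\le\eps t$ with high probability, whenever
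\[
\eps>\delta(\rho):=\inf_{\lambda\in\Lambda}\frac{(\lambda-\rho)^2}{\lambda(1-\lambda)}\,.
\]
The second class particle jumps at total rate at most two, so with high probability it makes at most $5\eps t$ jumps at times within $\eps t$ of $t$. Since $(m-n)/t\to2\rho-1$, \eqref{side} and Proposition \ref{mainL} give, for $\eps>\delta(\rho)$,
\begin{equation}\label{speed}
\limsup_{t\to\infty}\P\Big(\frac{X(t)}t\ge2\rho-1+6\eps\Big)\le F(\rho)\le\liminf_{t\to\infty}\P\Big(\frac{X(t)}t\ge2\rho-1-6\eps\Big)\,.
\end{equation}

Let $u\in(1-2p',1-2p)$. We have $\delta=0$ on $\Lambda$, so we may apply \eqref{speed} with $\rho$ on either side of $(1+u)/2$ and $\eps$ arbitrarily small. By continuity of $F$, $\P(X(t)/t\ge u)\to F((1+u)/2)$.

Let $u>1-2p$. If $p>0$, then $\delta(\rho)\to0$ as $\rho\downarrow1-p$, so we can choose $\rho>1-p$ and $\eps>\delta(\rho)$ with $2\rho-1+6\eps\le u$. As $F(\rho)=0$, \eqref{speed} gives $\P(X(t)/t\ge u)\to0$. If $p=0$ the same is true, because $u>1$ and right jumps occur at rate at most one. Symmetrically, $\P(X(t)/t\ge u)\to1$ for $u<1-2p'$. Since $F$ is strictly decreasing on $\Lambda$, the limit law has support $[1-2p',1-2p]$. This proves Theorem \ref{thm:tasep}.\qed

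\section{Final comments}\label{final}

The proof of Theorem \ref{thm:interface} uses only the memoryless property of the exponential law and the law of large numbers for independent variables. Theorem \ref{thm:ham} uses in addition the stationarity of the Hammersley process with sources and sinks. Theorem \ref{thm:tasep} uses the coupling \eqref{coupling} and Rost's theorem, and these serve only to pass from the steps of the interface to real time. The rarefaction assumption enters through the drifts of the two random walks, which is why upper and lower densities suffice.

The formulas themselves are those of Cator and Pimentel, and the explicit laws that they derive in \cite{CaPi} for two-corner, periodic, Bernoulli and Poisson data follow without change. As in \cite{CaPi}, the limit may have atoms at the two edges of the fan, and the formulas are asserted only in its interior. Almost sure convergence is a separate statement, for which we refer to \cite{FeMaPi,CoPi}; it is neither used nor proved here.

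\end{document}
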